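\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\begin{document}

\title{A SHORT PROOF\\ OF SPONTANEOUS COUPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the spontaneous coupling theorem of Banchio and Mantegazza: in any Prisoner's Dilemma, an open set of learning rates allows two greedy reinforcers to sustain cooperation at a pseudo-steady-state. The original argument uses a homotopy in the plane, a separate check of the sliding condition, and a perturbation. We replace all three with one application of the intermediate value theorem. The proof also gives an explicit open set: it is enough that each algorithm learn sufficiently slowly about the action it does not prefer. We then characterize all pseudo-steady-states and apply the result to Q-learning.

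\vspace{0.1in}
\noindent\textbf{Keywords:} Algorithmic Collusion, Reinforcement Learning, Filippov Systems\\
\noindent\textbf{JEL Classification Codes:} C62, C73, D83, L40
\end{abstract}

\newpage
\section{Introduction}

Firms delegate a growing share of their pricing and bidding to learning algorithms. In simulations, these algorithms often earn more than competitive profits although nobody has instructed them to collude (\citet{Calvano2020}, \citet*{Asker2022}). Anyone who wants to regulate or design such markets needs to know which feature of the algorithms is responsible.

\citet{BM}, henceforth BM, trace the phenomenon to uneven learning across actions. They call the resulting link between the algorithms' estimates \emph{spontaneous coupling}. Their general result on coupling, Theorem 2 of their paper, concerns two copies of a greedy learning algorithm that play a Prisoner's Dilemma from the same initial estimates. It states that, for an open set of learning rates, the continuous-time dynamics have a \emph{pseudo-steady-state}: a rest point at which the two actions have equal estimates and the agents cooperate part of the time.

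In this paper we prove that theorem in a few lines, using only the intermediate value theorem. The conclusion is somewhat stronger than the original. We exhibit the open set, and we show that the time spent cooperating approaches one as learning about defection during cooperative phases becomes slow. No result of BM enters the proof.

BM's proof uses two conditions that their statement leaves implicit. We state them, in a weaker form, and show by example that neither can be dropped. We also give a necessary and sufficient condition for the conclusion that requires neither, so that every case in which the original statement holds is covered.

\subsection{Intuition}

Section \ref{sec:model} describes the learning dynamics. They follow one vector field when the algorithms prefer to cooperate and another when they prefer to defect. A pseudo-steady-state is a point of indifference at which the two fields point in opposite directions.

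To find one, suppose both estimates sit just below the level that mutual cooperation justifies. A cooperative phase then raises both estimates, and a phase of defection lowers both. The two phases cancel exactly when they move the estimates in the same proportion. This is one equation in one unknown, the common level of the estimates. In Section \ref{sec:results} we solve it by comparing its two sides at the ends of an interval. The same comparison shows that both fields push the algorithms toward indifference. Section \ref{sec:Q} specializes to Q-learning.

\subsection{Literature Review}

The model, the theorem, and the balance equations that we solve are due to BM, and theirs is the only earlier proof we know. They fix the share of time spent cooperating and solve two equations for a learning rate and a level of the estimates. To do so they construct a loop and a homotopy, and appeal to the fact that a punctured plane is not simply connected. They then vary the time share to obtain sliding,\footnote{This step needs a correction; see Appendix \ref{app:examples}.} and perturb a one-parameter family of rates to reach an open set in $\mathbb{R}^4_+$. We fix all four rates at the outset and eliminate the time share, which makes these steps unnecessary.

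Our solution concept is that of \citet{Filippov1988}. Locating rest points on a switching line by asking that the two fields be anti-collinear is standard for planar discontinuous systems; see \citet*{KRG2003}. What we add is the choice of an interval and of a set of rates for which a single crossing gives both existence and sliding.

Later work on memoryless algorithms asks different questions. \citet{Conjeaud2023} lets players choose their exploration rates and studies asymmetric coupling numerically. \citet{Dolgopolov2024} and \citet{XuZhao2026} hold the step size fixed and let exploration vanish. They find that only the competitive outcome is stochastically stable under $\varepsilon$-greedy exploration. Our results, like BM's theorem, concern the continuous-time limit instead.

\section{Model}\label{sec:model}

Alice and Bob repeatedly play a symmetric Prisoner's Dilemma with actions $C$ and $D$. Writing $r(j,k)$ for the payoff of action $j$ against action $k$, we set
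\[
T=r(D,C)\;>\;R=r(C,C)\;>\;P=r(D,D)\;>\;S=r(C,D).
\]

\subsection{Reinforcers in Continuous Time}

Each player uses the same \emph{greedy separable reinforcer}, in BM's terminology. The algorithm holds estimates $\theta=(\theta_C,\theta_D)$ and plays the action with the larger one. In continuous time the estimates follow
\[
\dot\theta_j=\alpha_j(\theta)\big[U(\theta_j,r_j)+V(\theta)\big],\qquad j=C,D,
\]
where $r_j$ is the payoff of action $j$ against the opponent's current play. The function $U$ is Lipschitz and strictly increasing in the payoff.\footnote{BM also require $U$ to decrease in the estimate, and they bound the partial derivatives of $V$. We use neither restriction.} As in BM's theorem, we assume symmetry.

\begin{assumption}\label{asm:sym}
Alice and Bob start from the same estimates.
\end{assumption}

We therefore follow one vector $\theta$, common to both players. They both cooperate in $\omega_{C,C}=\{\theta_C>\theta_D\}$ and both defect in $\omega_{D,D}=\{\theta_C<\theta_D\}$. On each region $V$ is Lipschitz and the learning rates are constant. We write the four rates as
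\[
(a,b,c,d)=\big(\alpha_C(\omega_{C,C}),\,\alpha_D(\omega_{C,C}),\,\alpha_C(\omega_{D,D}),\,\alpha_D(\omega_{D,D})\big)\in(0,\infty)^4 .
\]
The ratios
\[
u=b/a,\qquad v=c/d
\]
measure, in each region, how fast the algorithm learns about the neglected action relative to the preferred one.

\subsection{Pseudo-Steady-States}

The two regions meet at the points $(x,x)$, where $x$ ranges over an interval $X\subseteq\mathbb{R}$. Let $V_C(x)$ and $V_D(x)$ be the limits of $V$ at $(x,x)$ from $\omega_{C,C}$ and from $\omega_{D,D}$. Define the continuous functions
\begin{align*}
w_R(x)&=U(x,R)+V_C(x), & w_T(x)&=U(x,T)+V_C(x),\\
w_S(x)&=U(x,S)+V_D(x), & w_P(x)&=U(x,P)+V_D(x).
\end{align*}
Each is the revision prompted by the corresponding payoff when both estimates equal $x$. Since $U$ increases in the payoff,
\begin{equation}\label{eq:order}
w_T>w_R\qquad\text{and}\qquad w_P>w_S.
\end{equation}
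The vector fields of the two regions extend to the boundary as
\[
F_C=(a\,w_R,\ b\,w_T),\qquad F_D=(c\,w_S,\ d\,w_P).
\]

\begin{definition}
The point $(x,x)$ is a \emph{pseudo-steady-state} if
\[
\tau F_C(x)+(1-\tau)F_D(x)=0
\]
for some $\tau\in[0,1]$, called the \emph{local time} of cooperation. It is \emph{sliding} if both fields point toward the boundary, that is, if $n\cdot F_C(x)<0<n\cdot F_D(x)$ for $n=(1,-1)$.
\end{definition}

The following assumption records the two conditions implicit in BM's proof.

\begin{assumption}\label{asm:w}
(i) $w_R>w_P$ on $X$. (ii) $w_R$ is positive somewhere on $X$, but not everywhere.
\end{assumption}

Part (i) holds whenever $V$ does not jump across the boundary. BM use this when they write a single value of $V$ in their balance equations. Part (ii) says that mutual cooperation raises some estimates but not all of them. BM use more: having treated $V$ as a translation, they select zeros of the revisions for $R$ and for $S$, and $w_R$ is positive at any zero of $w_S$.

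\begin{example}
Q-learning has $U(x,r)=r-x$ and $V(\theta)=\gamma\max_j\theta_j$ with $\gamma\in[0,1)$. Thus $w_r(x)=r-(1-\gamma)x$, and Assumption \ref{asm:w} holds on $X=\mathbb{R}$.
\end{example}

\section{General Reinforcers}\label{sec:results}

We first prove the coupling theorem. We then describe exactly which learning rates admit a pseudo-steady-state.

\subsection{Spontaneous Coupling}

\begin{theorem}\label{thm:main}
Fix any Prisoner's Dilemma and any greedy separable reinforcer, and let Assumptions \ref{asm:sym} and \ref{asm:w} hold. There is a $\delta\in(0,1)$ such that a sliding pseudo-steady-state exists for all learning rates in the nonempty open set
\[
A=\{(a,b,c,d)\in(0,\infty)^4:\ b<\delta a,\ \ c<\delta d\}.
\]
Its local time satisfies $1-\tau\le K\,b/d$, where $K$ does not depend on the rates.
\end{theorem}

\begin{proof}
By Assumption \ref{asm:w}(ii) and continuity, $w_R$ has a zero $h$ that is a limit of points where $w_R>0$. At $h$ we have $w_T>0>w_P>w_S$, by \eqref{eq:order} and Assumption \ref{asm:w}(i). These inequalities persist on the closed segment $J$ from $h$ to a nearby point $x_0$ with $w_R(x_0)>0$. On $J$ the ratios $p=w_R/w_T$ and $q=w_P/w_S$ are continuous, $0<q<1$, and
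\begin{equation}\label{eq:slopes}
F_C=b\,w_T\,\Big(\frac{p}{u},\,1\Big),\qquad F_D=d\,w_P\,\Big(\frac{v}{q},\,1\Big).
\end{equation}

Let $\delta=\min\{p(x_0),\,\min_J q\}\in(0,1)$, and take any rates with $u,v<\delta$. Then $v/q$ stays in $(0,1)$ throughout $J$, while $p/u$ equals $0$ at $h$ and exceeds $1$ at $x_0$. By the intermediate value theorem, they take a common value $\lambda\in(0,1)$ at some $x\in J$.

At this point $F_C$ is a positive multiple of $(\lambda,1)$ and $F_D$ is a negative multiple of it. Hence $(x,x)$ is a pseudo-steady-state, with $(1-\tau)/\tau=b\,w_T/(d\,|w_P|)$. It is sliding because $n\cdot(\lambda,1)=\lambda-1<0$. The bound on $\tau$ holds with $K=\max_J w_T/|w_P|$.
\end{proof}

BM's Theorem 2 asserts the existence of some open set of rates with a pseudo-steady-state, so it follows. Since $A$ is a cone, restricting the rates to be below one still leaves a nonempty open set. In particular, $A$ contains the rates $(\alpha,1-\alpha,1-\alpha,\alpha)$ for every $\alpha<1$ close enough to one, and $\tau\to1$ as $\alpha\to1$.

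\subsection{The Role of Learning Rates}

The proof of Theorem \ref{thm:main} is complete as it stands. Its factorization \eqref{eq:slopes} also yields a converse, for which Assumption \ref{asm:w} is not needed. Let
\[
I=\{x\in X:\ w_Rw_S<0,\ \ w_Tw_P<0\},\qquad
\varphi=pq=\frac{w_R\,w_P}{w_T\,w_S}>0\quad\text{on } I.
\]

\begin{proposition}\label{prop:exact}
Let Assumption \ref{asm:sym} hold.
\begin{enumerate}
\item The point $(x,x)$ is a pseudo-steady-state if and only if $x\in I$ and $\varphi(x)=uv$. In that case it is sliding if and only if $w_R(x)<u\,w_T(x)$.
\item A pseudo-steady-state exists for a nonempty open set of rates if and only if $\varphi$ is nonconstant on some connected component of $I$. The same is true of sliding pseudo-steady-states.
\end{enumerate}
\end{proposition}

The second part identifies every reinforcer and game for which BM's statement is true. The first shows that existence depends on the four rates only through the product $uv$. Under Assumption \ref{asm:w} this dependence takes the form of a threshold.

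\begin{corollary}\label{cor:threshold}
Let Assumptions \ref{asm:sym} and \ref{asm:w} hold, and let $\rho=\sup_I\varphi$. Then $0<\rho\le1$. A pseudo-steady-state exists if $uv<\rho$. None exists if $uv>\rho$ or if $uv\ge1$.
\end{corollary}

Both results are proved in Appendix \ref{app:proofs}.

\subsection{Interpretation}

The inequality $\lambda<1$ says that the estimate of defection moves more than the estimate of cooperation in both phases. While Alice and Bob cooperate, $\theta_D$ climbs faster, because $\theta_C$ is already near the level that mutual cooperation justifies. While they defect, $\theta_D$ falls faster, because they learn little about cooperation. Each phase thus brings about its own end.

Uniform learning rates mean $u=v=1$, so Corollary \ref{cor:threshold} rules out coupling. This agrees with BM's finding that such algorithms learn dominant strategies. The corollary also shows that a designer can remove the pseudo-steady-state without exact uniformity: any rates with $uv>\rho$ will do.

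\section{Application: Q-learning}\label{sec:Q}

BM's leading example is a contribution game with $r(C,C)=2g$, $r(C,D)=g$, $r(D,C)=2+g$ and $r(D,D)=2$, where $1<g<2$. Alice and Bob use Q-learning with step size $\alpha$, and each picks an action uniformly at random with probability $\varepsilon\in(0,1)$. Put $e=\varepsilon/2$. The dynamics are those of Section \ref{sec:model}, with $X=\mathbb{R}$, rates $a=d=\alpha(1-e)$ and $b=c=\alpha e$, and expected payoffs
\[
T=2+g(1-e),\qquad R=g(2-e),\qquad P=2+ge,\qquad S=g(1+e).
\]
Exploration may reverse the order of $R$ and $P$. However, the proof of Proposition \ref{prop:exact} uses only \eqref{eq:order}, which still holds because $T-R=P-S=2-g$. We recover the threshold and the cooperative rest point in BM's Proposition 1.

\begin{proposition}\label{prop:Q}
Under Assumption \ref{asm:sym}, a sliding pseudo-steady-state exists if and only if $\varepsilon<1-\sqrt{(2-g)/g}$. It is then unique, and both estimates equal
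\[
\frac{1+g+\sqrt{\Delta}}{1-\gamma},\qquad\text{where }\ \Delta=(g-1)\Big(g-1-\varepsilon g+\frac{\varepsilon^2g}{2}\Big).
\]
\end{proposition}

\section{Conclusion}

Spontaneous coupling arises when a phase of cooperation and a phase of defection move the two estimates in the same proportion and in opposite directions. Stated this way, the coupling theorem is a crossing of two continuous functions of one variable. Like the original theorem, our results establish rest points of the symmetric continuous-time system. They do not address convergence to those points or asymmetric initial estimates. With more than two actions the rest-point conditions need not reduce to a single equation, and it would be useful to know what replaces the product $uv$.

\newpage
\appendix
\section{Proofs}\label{app:proofs}

\paragraph{Proof of Proposition \ref{prop:exact}.}
By \eqref{eq:order}, neither field vanishes. So $(x,x)$ is a pseudo-steady-state exactly when $F_D(x)$ is a negative multiple of $F_C(x)$. Suppose it is. If $w_R=0$, then $w_S=0$, and \eqref{eq:order} makes both $w_T$ and $w_P$ positive, which is impossible. If $w_T=0$, then $w_P=0$, and both $w_R$ and $w_S$ are negative, which is again impossible. Hence $x\in I$. On $I$ the factorization \eqref{eq:slopes} is valid and $w_Tw_P<0$. The fields are therefore opposite if and only if $p/u=v/q$, that is, $\varphi=uv$. When they are opposite, sliding reduces to $n\cdot F_C=a(w_R-u\,w_T)<0$. This proves part 1.

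The set $I$ is open in $X$, so it has countably many components. If $\varphi$ is constant on each, only countably many values of $uv$ admit a pseudo-steady-state, and the corresponding rates have empty interior. Otherwise the image of some component under $\varphi$ contains an open interval $L\subset(0,\infty)$. On that component $w_T$ has constant sign. Take the rates with $uv\in L$, and with $u>1$ if that sign is positive or $u<1$ if it is negative. They form a nonempty open set. Each admits a pseudo-steady-state in the component, which is sliding because $u\,w_T>w_T>w_R$. \qed

\paragraph{Proof of Corollary \ref{cor:threshold}.}
Since $w_T>w_R>w_P>w_S$, we have $I=\{w_P<0<w_R\}$. On this set $p$ and $q$ lie in $(0,1)$, and so does $\varphi$. The set contains $x_0$ but not $h$, the two points from the proof of Theorem \ref{thm:main}. Each of its components therefore has a boundary point in $X\setminus I$. There $w_Rw_P=0$ and $w_T>0>w_S$, so $\varphi$ tends to zero. By the intermediate value theorem, $\varphi$ takes every value in $(0,\rho)$. Now apply part 1 of Proposition \ref{prop:exact}. \qed

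\paragraph{Proof of Proposition \ref{prop:Q}.}
Let $s=(1-\gamma)x-(1+g)$, $k=g(1-e)-1$ and $m=1-ge$. Then
\[
w_R=k-s,\qquad w_T=m-s,\qquad w_P=-k-s,\qquad w_S=-m-s.
\]
We have $m>|k|$, because $m-k=2-g$ and $m+k=g(1-\varepsilon)$. Thus $I=\{|s|<k\}$, and on this set $p=(k-s)/(m-s)$ and $q=(k+s)/(m+s)$. With $u=v=e/(1-e)<1$, the equation $pq=u^2$ becomes
\[
s^2=\frac{k^2-u^2m^2}{1-u^2}=(g-1)\big[(1-e)k-em\big]=\Delta,
\]
where we used $(1-e)k+em=(g-1)(1-2e)$. A solution in $I$ is sliding if and only if $p<u$. Given $pq=u^2$, this is equivalent to $p<q$, and hence to $s>0$.

The only candidate is therefore $s=\sqrt{\Delta}$ with $\Delta>0$. It lies in $I$: the inequality $\Delta>0$ gives $(1-e)k>em>0$, and $k^2-\Delta=u^2(m^2-k^2)/(1-u^2)>0$. Finally, $\Delta>0$ if and only if $(1-\varepsilon)^2>(2-g)/g$. \qed

\section{Examples}\label{app:examples}

Throughout this appendix $(T,R,P,S)=(5,3,2,0)$, $U(x,r)=r-x$ and $X=\mathbb{R}$. Each choice of $V$ below meets BM's definition of a separable reinforcer.

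\paragraph{Assumption \ref{asm:w}(i) cannot be dropped.}
Let $V=0$ on $\omega_{C,C}$ and $V=2$ on $\omega_{D,D}$. Part (ii) holds, and
\[
F_C=\big(a(3-x),\,b(5-x)\big),\qquad F_D=\big(c(2-x),\,d(4-x)\big).
\]
The first coordinate of a convex combination can vanish only if $x\in[2,3]$, and the second only if $x\in[4,5]$. No positive rates admit a pseudo-steady-state.

\paragraph{Assumption \ref{asm:w}(ii) cannot be dropped.}
Let $V=(\theta_C+\theta_D)/2$. Part (i) holds, and $w_r\equiv r$. The second coordinates of both fields are always positive, so again no positive rates admit a pseudo-steady-state.

\paragraph{Sliding and local time.}
The last step of BM's proof takes $a=d$ and $b=c$, and asserts that sliding obtains when $\tau$ is close to zero. To see that this can fail, let $V=0$, so that $I=(2,3)$. Since $u=v$, a pseudo-steady-state is sliding if and only if $p<q$. This reads $(3-x)/(5-x)<(x-2)/x$, or $x>5/2$. Multiplying the two balance equations gives
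\[
\Big(\frac{\tau}{1-\tau}\Big)^2=\frac{w_S\,w_P}{w_R\,w_T}=\frac{x(x-2)}{(3-x)(5-x)},
\]
which exceeds one if and only if $x>5/2$. In this example, then, sliding occurs exactly when $\tau>1/2$. BM's conclusion is unaffected, as Theorem \ref{thm:main} shows.

\end{document}
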